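\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defnt}[theo]{Definition}

\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\ext}{\tau_\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\eT}{e_{\mathcal T}}

\begin{document}

\title{Comparison of survival and exponential quasi-ergodicity\\ without a mixing assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

Velleret showed that a weak Harnack inequality, the ``almost perfect harvest'', combined with a Doeblin-type mixing property, makes the survival probabilities of an absorbed Markov process comparable between initial conditions. We prove that the mixing property can be removed. The comparison then holds at all times, up to the optimal threshold for the probability of failure. Its constant depends only on the parameters of the harvest and on a mean lifetime, and its order of growth is optimal. We also determine what the harvest amounts to. It is equivalent to the quasi-compactness of the Green kernel, and it forces a survival probability of order $t^ke^{-\lambda t}$, although the semigroup need not be quasi-compact. Together with a qualitative irreducibility condition, it is necessary and sufficient for uniform exponential convergence to a quasi-stationary distribution. As an application, Velleret's process with jumps along the coordinate axes converges exponentially fast for every jump size $\sigma>0$, in place of $\sigma\le1/8$.

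\medskip
\noindent\textit{\textbf{Keywords:}} absorbed Markov process; quasi-stationary distribution; Harnack inequality; Green kernel; quasi-compactness; jumps.

\noindent\textit{\textbf{Mathematics Subject Classification:}} 60J25, 37A30, 47D07.

\section{Introduction}

\subsection{General presentation}

Let $X$ be a Markov process on a state space $\cX$, absorbed at an extinction time $\ext$. The Harris-type criteria for convergence to a quasi-stationary distribution (QSD) in \cite{CV16,CV23,BCGM,V22} all contain a hypothesis of the following kind, for a reference probability measure $\zeta$:
\begin{equation}\label{comp}
\limsup_{t\to\infty}\ \sup_{x\in\cX}\frac{\PR_x(t<\ext)}{\PR_\zeta(t<\ext)}<\infty .
\end{equation}
It concerns arbitrarily large times, and it is often the hardest hypothesis to check. Velleret \cite{V} derived it from a condition on a single attempt of coupling. Outside a rare event of failure, the law of the process started from $x$ and stopped at a time $U$ should be dominated by a multiple of the law of the process started from $\zeta$ and stopped at a time $V$.

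Since $U$ may exceed $V$, such a domination only compares survival from $x$ up to time $t$ with survival from $\zeta$ up to an \emph{earlier} time. To obtain \eqref{comp}, one has to exclude abrupt drops of the survival probability. In \cite{V} this is the role of a Doeblin minorization. Our main observation is that the harvest excludes such drops by itself, in a quantitative way.

The rest of this introduction describes an application, the result of \cite{V} and the related literature. Section~\ref{sec:res} contains the statements and Section~\ref{sec:proofs} their proofs. The application is treated in Section~\ref{sec:gibbs}. Section~\ref{sec:disc} gives the examples showing optimality.

\subsection{Application}\label{sec:iapp}

Consider the process on $\bR^d$ that, at rate $1$, chooses a coordinate uniformly and adds to it a centred normal variable of variance $\sigma^2$. It is killed at rate $\|x\|_\infty^2$. Exponential convergence to a QSD is stated in \cite{V} for $\sigma\le1/8$, with the remark that concentration near the origin might interfere for large $\sigma$. Theorem~\ref{th:gibbs} gives the convergence for all $\sigma$ and $d$, and for a large class of jump laws and extinction rates.

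\subsection{Specification of the result of \cite{V} and of the present contribution}\label{sec:spec}

The setting of \cite{V} involves closed sets $\cD_\ell\subset\mathrm{int}(\cD_{\ell+1})$, a closed set $E$ contained in one of them, and a rate $\rho>0$. With $\tau_E$ the entrance time of $E$ and $T_{\cD}$ the exit time of $\cD$, the assumptions are the following.
\begin{itemize}
\item[$(A1)$] \textbf{Mixing.} For each $\ell$ there are $L>\ell$ and $c,t>0$ such that $\PR_x(X_t\in\cdot\,;\,t<\ext\wedge T_{\cD_L})\ge c\,\zeta$ for all $x\in\cD_\ell$.
\item[$(A2)$] \textbf{Return to $E$.} $\eT:=\sup_{x\in\cX}\E_x[e^{\rho(\tau_E\wedge\ext)}]<\infty$.
\item[$(A3_F)$] \textbf{Almost perfect harvest.} For every $\varepsilon\in(0,1)$ there are $t_F,c>0$ and, for each $x\in E$, stopping times $U\in[0,t_F]\cup\{\infty\}$ and $V$ such that
\begin{equation}\label{dom}
\PR_x(X_U\in\cdot\,;\,U<\ext)\le c\,\PR_\zeta(X_V\in\cdot\,;\,V<\ext)
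\end{equation}
and $\PR_x(U=\infty,\ t_F<\ext)\le\varepsilon e^{-\rho t_F}$. In addition, the successive attempts must be realized by one stopping time compatible with the Markov property.
\end{itemize}
The rate $\rho$ has to exceed
\[
\rho_S:=\sup\Big\{\gamma\,;\ \inf_{t>0}e^{\gamma t}\,\PR_\zeta(t<\ext\wedge T_{\cD_L})=0\text{ for all }L\Big\}.
\]
Clearly $\rho_S\ge\lambda$, where $\lambda$ is the exponential decay rate of $\sup_x\PR_x(t<\ext)$. This set of assumptions is called $\mathbf{(A_F)}$. The central theorem of \cite{V} deduces \eqref{comp} from it, and exponential convergence then follows from \cite{V22}.

Theorem~\ref{th:main} below dispenses with $(A1)$, with the sets $\cD_\ell$ and with the compatibility condition. It replaces $\rho>\rho_S$ by $\rho\ge\lambda$, and it needs only one value $\varepsilon<1/\eT$. For $E=\cX$ this means $\varepsilon<1$, and the conclusion is false for $\varepsilon=1$. Theorems~\ref{th:green} and~\ref{th:conv} turn the sufficient conditions of \cite{V} into equivalences.

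\subsection{Comparison with the literature}

\subsubsection{Harris-type criteria}

Necessary and sufficient conditions for exponential convergence are given in \cite{CV16} and \cite{BCGM}. Both include a minorization and a comparison of survival. Cloez and Gabriel \cite{CG} obtain the comparison from a path-crossing condition, which is sufficient but not necessary. In the present language, its global form is a harvest without failure and with $V\ge U$, so the difficulty described above does not arise. It is shown in \cite{V} that exponential convergence implies the harvest, while the corresponding converse for $(A1)$ is left aside there. Theorem~\ref{th:conv} replaces $(A1)$ by a condition that is necessary.

\subsubsection{Spectral frameworks}

Villemonais \cite{Vil} proves quasi-compactness of the semigroup by domination at a fixed time. He deduces asymptotics with polynomial corrections in reducible situations, building on \cite{CVred} and \cite{Hen}. When the semigroup is quasi-compact, those asymptotics are finer than the two-sided bound of Theorem~\ref{th:green}. The harvest does not imply that quasi-compactness (Subsection~\ref{sec:loop}), so our comparison does not follow from these results, even qualitatively.

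Bena\"im, Champagnat, O\c cafrain and Villemonais \cite{BCOV} use the Green kernel for Feller processes in relatively compact domains. They obtain convergence under irreducibility and a small set condition. Gl\"uck and Martin \cite{GM} show that an irreducible stochastic semigroup on $L^1$ converges in norm if and only if it is partially integral and $0$ is a pole of the resolvent. The proof of Theorem~\ref{th:conv} follows their principle that a pole upgrades strong convergence to uniform convergence. Irreducibility of a skeleton chain is the ergodicity criterion of Meyn and Tweedie \cite{MT93} for conservative processes.

\section{Detailed description of the results}\label{sec:res}

\subsection{Notations}

The space $\cX$ is Polish and the cemetery $\partial$ is isolated and absorbing. The process $X$ is time-homogeneous, right-continuous and strong Markov for a right-continuous complete filtration $(\mathcal F_t)$. As in \cite{V}, stopping times may be randomized: $\mathcal F_0$ carries a uniform variable independent of $X$.

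Functions vanish at $\partial$. We write $\|\cdot\|$ for the supremum norm on the space $B(\cX)$ of bounded Borel functions, for the dual (total variation) norm on measures, and for the operator norm. We set
\[
P_tf(x):=\E_x[f(X_t)\,;\,t<\ext],\qquad w_t(x):=\PR_x(t<\ext),\qquad u(t):=\|w_t\|=\|P_t\|.
\]
The function $u$ is non-increasing and submultiplicative. Hence
\begin{equation}\label{lam}
\lambda:=-\lim_{t\to\infty}t^{-1}\log u(t)\in[0,\infty]\quad\text{exists, and}\quad u(t)\ge e^{-\lambda t}\ \text{ for }t>0.
\end{equation}
When $\lambda>0$, the Green kernel $G:=\int_0^\infty P_t\,dt$ is bounded. An operator is quasi-compact if its essential spectral radius is strictly smaller than its spectral radius.

\subsection{The comparison of survival}

\subsubsection{The assumption}

Let $\rho>0$, let $E\subset\cX$ be closed and let $\zeta$ be a probability measure on $\cX$.

\medskip
\noindent$(H)[\rho,E,\zeta]$: \textbf{Harvest.} \textsl{Property $(A2)$ holds, and there are $t_F,c>0$ and $\theta\in(0,1)$ with the following property. For each $x\in E$ there are stopping times $U\in[0,t_F]\cup\{\infty\}$ and $V$ that satisfy \eqref{dom} and}
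\begin{equation}\label{fail}
\E_x\big[e^{\rho\tau_E^1}\,;\ U=\infty,\ \tau_E^1<\ext\big]\le\theta,\qquad\text{where }\tau_E^1:=\inf\{s\ge t_F\,;\,X_s\in E\}.
\end{equation}

No measurability in $x$ is required of $U$ and $V$. By the Markov property at $t_F$, $(A2)$ and $(A3_F)$ give \eqref{fail} with $\theta=\varepsilon\eT$. For $E=\cX$, property $(A2)$ is void and \eqref{fail} reads $\PR_x(U=\infty,\,t_F<\ext)\le\theta e^{-\rho t_F}$.

\subsubsection{The central result}

\begin{theo}\label{th:main}
Assume $(H)[\rho,E,\zeta]$. Let $M:=c\,\E_\zeta[\ext]$ if $\lambda>0$, and $M:=0$ if $\lambda=0$. There is a constant $\kappa$, depending only on $(\rho,t_F,\theta,\eT)$, such that for all $x\in\cX$ and $t\ge0$:
\begin{equation}\label{main1}
\PR_x(t<\ext)\le e^{\kappa(1+M)}\big(c\,\PR_\zeta(t<\ext)+e^{-\rho t}\big).
\end{equation}
If moreover $\rho\ge\lambda$, then for all $x\in\cX$ and $t\ge0$:
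\begin{equation}\label{main2}
\PR_x(t<\ext)\le c\,e^{\kappa(1+M)}\,\PR_\zeta(t<\ext).
\end{equation}
\end{theo}

The constant $\kappa$ can be computed from the proof. Section~\ref{sec:disc} shows that \eqref{comp} may fail if $\theta=1$ or if $\rho<\lambda$, even under $(A1)$. It also shows that the constant in \eqref{main2} is optimal up to the value of $\kappa$.

\subsection{Consequences and reciprocal results}

\subsubsection{A characterization of the harvest}

\begin{theo}\label{th:green}
Assume $0<\lambda<\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $(H)[\rho,E,\zeta]$ holds for some $\rho\ge\lambda$, $E$ and $\zeta$;
\item[(ii)] $(H)[\lambda,\cX,\zeta]$ holds for some $\zeta$, with $V=0$;
\item[(iii)] $G$ is quasi-compact on $B(\cX)$.
\end{itemize}
In that case there are a probability measure $\alpha$ and a non-zero $h\ge0$ in $B(\cX)$ with $\alpha P_t=e^{-\lambda t}\alpha$ and $P_th=e^{-\lambda t}h$. Moreover, for $\zeta$ as in (i), there are an integer $k\ge0$ and $C>0$ such that for all $t\ge0$:
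\begin{equation}\label{order}
C^{-1}(1+t)^ke^{-\lambda t}\le\PR_\zeta(t<\ext)\le\sup_{x\in\cX}\PR_x(t<\ext)\le C(1+t)^ke^{-\lambda t}.
\end{equation}
\end{theo}

In particular $\PR_\zeta(t-s<\ext)\le C^2e^{\lambda s}\,\PR_\zeta(t<\ext)$ for $0\le s\le t$. An estimate of this type, with a larger exponent, is an input of the proof in \cite{V}.

\subsubsection{Exponential convergence to a QSD}

\begin{defnt}[\cite{V}]\label{def}
The semigroup displays \emph{uniform exponential quasi-stationary convergence} if there are a probability measure $\alpha$, a function $h\in B(\cX)$ with $\alpha(h)=1$, and $C,\gamma>0$ such that
\[
\|e^{\lambda t}\mu P_t-\mu(h)\,\alpha\|\le Ce^{-\gamma t}\|\mu\|
\]
for all $t\ge0$ and all signed measures $\mu$.
\end{defnt}

No exponent other than the one of \eqref{lam} can satisfy this bound. Our substitute for $(A1)$ involves no uniformity.

\medskip
\noindent$(I)[\zeta]$: \textbf{Irreducibility.} \textsl{If $\limsup_{t\to\infty}e^{\lambda t}w_t(x)>0$ and $\zeta(A)>0$, then $P_n(x,A)>0$ for some integer $n\ge1$.}

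\begin{theo}\label{th:conv}
Assume $0<\lambda<\infty$. Uniform exponential quasi-stationary convergence holds if and only if there are $\rho\ge\lambda$, $E$ and $\zeta$ such that $(H)[\rho,E,\zeta]$ and $(I)[\zeta]$ hold. For such a $\zeta$, one has $\zeta(h)>0$.
\end{theo}

An additional constant killing rate does not affect the convergence. So when $\lambda=0$, the criterion applies to the process killed at an additional rate $1$. The next fact, proved in the appendix, shows that our conditions are weaker than those of \cite{V}.

\begin{fact}\label{f:AF}
Assumption $\mathbf{(A_F)}$ implies $(H)[\rho,E,\zeta]$, with $\rho>\lambda$, and $(I)[\zeta]$.
\end{fact}

\section{Proofs of the general results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}}

A constant is called \emph{structural} if it depends only on $(\rho,t_F,\theta,\eT)$. The following fact, proved in the appendix, gives some room in the exponent.

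\begin{fact}\label{f:room}
Under $(H)[\rho,E,\zeta]$ there are structural constants $\rho_+>\rho$, $\theta_+\in(0,1)$ and $e_+$ such that \eqref{fail} holds with $(\rho_+,\theta_+)$ in place of $(\rho,\theta)$, and $\sup_{x\in\cX}\E_x[e^{\rho_+(\tau^1_E\wedge\ext)}]\le e_+$.
\end{fact}

We call $g\in B(\cX)$ \emph{superharmonic} if $g\ge0$ and $\E_\mu[g(X_S)\,;\,S<\ext]\le\mu(g)$ for every initial law $\mu$ and every stopping time $S$. By the strong Markov property, each $w_s$ is superharmonic. So is $Gf$ for bounded $f\ge0$, when $\lambda>0$. Assumption $(H)$ is used only through the first lemma.

\begin{lem}\label{l:harn}
Under $(H)[\rho,E,\zeta]$ there is a structural $a\ge1$ such that, for all superharmonic $g$ and $t\ge0$:
\begin{equation}\label{harn}
\|P_tg\|\le a\,e^{-\rho_+t}\|g\|+a\,c\,\zeta(g).
\end{equation}
If $\lambda>0$, there is a structural $a'\ge1$ such that, with $m:=3a^2c\,\zeta G$, for all Borel $f:\cX\to[0,1]$ and $t\ge0$:
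\begin{equation}\label{occ}
\|P_tGf\|\le a'e^{-\rho_+t}+m(f).
\end{equation}
\end{lem}

The second lemma takes the place of the mixing property. It says that a survival probability which is not too small cannot drop abruptly.

\begin{lem}\label{l:drop}
Let $0<\rho_1<\rho_2$ and $a'\ge1$. Let $m$ be a finite measure such that, for all $y\in\cX$, $t\ge0$ and Borel sets $A$:
\begin{equation}\label{occ2}
\int_t^{t+1}P_s(y,A)\,ds\le a'e^{-\rho_2t}+m(A).
\end{equation}
There is $T\in[1,\kappa'(1+m(\cX))]$, with $\kappa'$ depending only on $(\rho_1,\rho_2,a')$, that has the following property. Whenever $t\ge T$ and $w_t(x)\ge e^{-\rho_1t}$, there is $s\in[1,T]$ such that $w_{t+s}(x)\ge e^{-\rho_2s}w_t(x)$.
\end{lem}

To prove it, we follow a discounted version of the remaining survival probability along a trajectory conditioned to survive. This quantity reaches a new minimum at a positive fraction of the steps. If a drop lay ahead, most of these records would occur in sets that hardly overlap. Most such sets have a small $m$-measure, and \eqref{occ2} makes them unlikely to be visited.

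\subsubsection{Step 1: Proof of Lemma~\ref{l:harn}}

Write $S:=\tau_E^1$, and note that $X_S\in E$ on $\{S<\ext\}$. Put $b:=c\,\zeta(g)/(1-\theta_+)$. For a fixed $t_0$, let
\[
N:=\sup_{t\le t_0,\ x\in E}e^{\rho_+t}\big(P_tg(x)-b\big)_+<\infty .
\]
Let $x\in E$ and $t\le t_0$. We split $\E_x[g(X_t)\,;\,t<\ext]$ into three parts.
\begin{itemize}
\item The event $\{t<S\}$ contributes at most $e_+e^{-\rho_+t}\|g\|$.
\item On $\{S\le t,\,U<\infty\}$ we have $U\le t$. By the strong Markov property at $U$, superharmonicity and \eqref{dom}, this event contributes at most
\[
\E_x[g(X_U)\,;\,U<\ext]\le c\,\E_\zeta[g(X_V)\,;\,V<\ext]\le c\,\zeta(g)=(1-\theta_+)b.
\]
\item The event $\{S\le t,\,U=\infty\}$ belongs to $\mathcal F_S$. It contributes at most
\[
\E_x\big[b+Ne^{-\rho_+(t-S)}\,;\ U=\infty,\ S<\ext\big]\le\theta_+b+\theta_+Ne^{-\rho_+t}.
\]
\end{itemize}
Therefore $N\le e_+\|g\|+\theta_+N$. So $N\le N_*:=e_+\|g\|/(1-\theta_+)$, whatever $t_0$. For a general $x$, the strong Markov property at $\tau_E\le\tau^1_E$ gives
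\[
P_tg(x)\le e_+e^{-\rho_+t}\|g\|+b+e_+N_*e^{-\rho_+t}.
\]
This proves \eqref{harn}.

Let now $\lambda>0$, $0\le f\le1$ and $t_*:=\log(2a)/\rho_+$. From $Gf\le t_*+P_{t_*}Gf$ and \eqref{harn} we get $\|Gf\|\le2t_*+2ac\,\zeta Gf$. Inserting this bound in \eqref{harn} yields \eqref{occ}, with $a':=1\vee2at_*$.\qed

\subsubsection{Step 2: Proof of Lemma~\ref{l:drop}}

\paragraph{Choice of the constants.}
Let $r:=(\rho_1+\rho_2)/2$, $\gamma:=(\rho_2-\rho_1)/2$ and $\delta:=\gamma/(20r)$. We define successively:
\begin{itemize}
\item $L$, the least integer with $L\ge2\vee(4/\gamma)$ and $a'e^{\rho_2}e^{-\gamma L}\le\delta$;
\item $\eta:=\delta e^{-rL}$;
\item $J$, the least positive integer with $\eta^{-1}e^{\rho_2}\sum_{j\ge J}e^{-\gamma Lj}\le\delta$;
\item $N$, the least integer with $N\ge J\vee(2\rho_1/\gamma)\vee(2Je^{rL}m(\cX)/\delta)$.
\end{itemize}
Only $N$ depends on $m$, so $T:=LN$ has the announced size. Suppose, for a contradiction, that $t\ge T$, $w_t(x)\ge e^{-\rho_1t}$ and
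\begin{equation}\label{contra}
w_{t+s}(x)<e^{-\rho_2s}w_t(x)\qquad\text{for all }s\in[1,T].
\end{equation}

\paragraph{The conditioned trajectory.}
Let $n:=\lfloor t/L\rfloor\ge N$. Let $\xi_1,\dots,\xi_n$ be independent uniform variables on $[0,1]$, independent of $X$. Put $S_0:=0$, $S_k:=kL-\xi_k$ and
\[
Y_k:=X_{S_k},\qquad\cG_k:=\sigma(S_i,Y_i\,;\,i\le k),\qquad W_k:=w_{t-S_k}(Y_k)=\PR_x(t<\ext\mid\cG_k).
\]
The measure $\Q:=\PR_x(\,\cdot\mid t<\ext)$ has density $W_k/W_0$ on $\cG_k$. Thus $0<W_k\le1$ holds $\Q$-a.s., and for every $\cG_k$-measurable $F\ge0$:
\begin{equation}\label{bayes}
\E_\Q[F\mid\cG_{k-1}]=\E_x[F\,W_k\mid\cG_{k-1}]\,/\,W_{k-1}\qquad\Q\text{-a.s.}
\end{equation}
Define the discounted values, their running minimum and the record events:
\[
Z_k:=e^{-rLk}W_k,\qquad Z_k^*:=\min_{0\le i\le k}Z_i,\qquad\cR_k:=\{Z_k<Z^*_{k-1}\}.
\]

\paragraph{Lower bound on the number of records.}
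This count is a probabilistic version of the lemma of Pliss \cite{Pl}. Since $Z_0\ge e^{-\rho_1t}$, $Z_n\le e^{-rLn}$ and $t\le L(n+1)$:
\[
\log(Z_0^*/Z_n^*)\ge\gamma Ln-\rho_1L\ge\gamma Ln/2.
\]
The increment $\log(Z^*_{k-1}/Z^*_k)$ vanishes outside $\cR_k$. On $\cR_k$ it is at most
\[
\log(Z_{k-1}/Z_k)\le rL+W_{k-1}/W_k.
\]
By \eqref{bayes}, $\E_\Q[W_{k-1}/W_k]\le1$. Hence $\gamma Ln/2\le rL\sum_k\Q(\cR_k)+n$. As $L\ge4/\gamma$, we obtain
\begin{equation}\label{many}
\sum_{k=1}^n\Q(\cR_k)\ge\frac{\gamma n}{4r}=5\delta n.
\end{equation}

\paragraph{Two exceptional events.}
Let $B_k:=\{Z_k<\eta Z^*_{k-1}\}$. On $B_k$ we have $W_k/W_{k-1}\le e^{rL}\eta=\delta$. So $\Q(B_k)\le\delta$, by \eqref{bayes}.

Let $B_k'$ be the event that $w_{t-S_k+jL-1}(Y_k)\ge\eta e^{-rLj}W_k$ for some integer $j\in[J,N]$. For such $j$ we have $jL-1\in[1,T]$. The Markov property and \eqref{contra} then give
\[
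\Q(B_k')=\frac{\E_x[W_k\,;\,B'_k]}{w_t(x)}\le\sum_{j=J}^N\frac{e^{rLj}}{\eta}\,\frac{w_{t+jL-1}(x)}{w_t(x)}\le\frac{e^{\rho_2}}{\eta}\sum_{j\ge J}e^{-\gamma Lj}\le\delta.
\]

\paragraph{Location of the other records.}
For $1\le i\le n$, let $\varphi_i(y):=e^{-rLi}w_{t-iL}(y)$. Consider the random set, determined by $\cG_{k-1}$:
\[
A_k:=\big\{y\in\cX\,;\ \varphi_k(y)\ge\eta Z^*_{k-1},\text{ and }\varphi_i(y)<\eta Z^*_{k-1}\text{ for all }i\ge1\text{ with }J\le k-i\le N\big\}.
\]
We claim that $Y_k\in A_k$ on $\cR_k\setminus(B_k\cup B_k')$. Recall that $s\mapsto w_s$ is non-increasing. As $t-kL\le t-S_k$, we have $\varphi_k(Y_k)\ge Z_k\ge\eta Z^*_{k-1}$. For $i=k-j\ge1$ with $J\le j\le N$, we have $t-iL\ge t-S_k+jL-1$, and so
\[
\varphi_i(Y_k)<e^{-rL(k-j)}\,\eta e^{-rLj}W_k=\eta Z_k<\eta Z^*_{k-1}.
\]
This proves the claim.

On $\cR_k$ we have $W_k/W_{k-1}\le e^{rL}$. Under $\PR_x$ and given $\cG_{k-1}$, the duration $S_k-S_{k-1}$ is independent of $X$ and uniform on a unit interval contained in $[L-1,\infty)$. By \eqref{bayes} and \eqref{occ2}:
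\[
\Q(\cR_k,\ Y_k\in A_k)\le e^{rL}\big(a'e^{-\rho_2(L-1)}+\E_\Q[m(A_k)]\big)\le\delta+e^{rL}\,\E_\Q[m(A_k)].
\]
Altogether,
\begin{equation}\label{few}
\Q(\cR_k)\le3\delta+e^{rL}\,\E_\Q[m(A_k)].
\end{equation}

\paragraph{Overlap of the sets $A_k$.}
Let $J\le k-i\le N$. If $y\in A_i$, then $\varphi_i(y)\ge\eta Z^*_{i-1}\ge\eta Z^*_{k-1}$, so $y\notin A_k$. Among $N$ consecutive sets $A_k$, at most $J$ can therefore contain a given point. It follows that
\[
\sum_{k=1}^nm(A_k)\le J\lceil n/N\rceil\,m(\cX)\le\frac{2Jm(\cX)}{N}\,n\le\delta e^{-rL}n.
\]
With \eqref{few}, this gives $\sum_k\Q(\cR_k)\le4\delta n$, which contradicts \eqref{many}.\qed

\subsubsection{The end of the proof of Theorem~\ref{th:main}}

Write $z(t):=\PR_\zeta(t<\ext)$. Applied to $g=w_t$, inequality \eqref{harn} reads
\begin{equation}\label{lag}
u(t+s)\le ae^{-\rho_+s}u(t)+ac\,z(t).
\end{equation}
If $\lambda=0$, then $u\equiv1$ by \eqref{lam}. Letting $s\to\infty$ gives $1\le ac\,z(t)$, and the theorem follows.

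Assume $\lambda>0$, and let $\rho<\rho_1<\rho_2<\rho_+$ be equally spaced. By \eqref{occ}, Lemma~\ref{l:drop} applies with $m(\cX)=3a^2M$. Fix $x$ and let $v_x(t):=w_t(x)\vee e^{\rho_1(T-t)}$. For every $t\ge0$ there is $s\in[1,T]$ with $v_x(t+s)\ge e^{-\rho_2s}v_x(t)$. Indeed, $s=1$ is suitable if $v_x(t)=e^{\rho_1(T-t)}$. Otherwise $t>T$ and $w_t(x)\ge e^{-\rho_1t}$, and the lemma provides $s$.

We iterate this property and use that $v_x$ is non-increasing. This gives
\[
v_x(t)\le e^{\rho_2(s+T)}v_x(t+s)\qquad\text{for all }s,t\ge0.
\]
Taking the supremum over $x$ and applying \eqref{lag}:
\[
u(t)\le ae^{\rho_2T}e^{-(\rho_+-\rho_2)s}\,u(t)+e^{\rho_2(s+T)}\big(ac\,z(t)+e^{\rho_1(T-t)}\big).
\]
For $s:=(\rho_2T+\log(2a))/(\rho_+-\rho_2)$, the first term equals $u(t)/2$. Hence
\[
u(t)\le K\big(c\,z(t)+e^{-\rho_1t}\big),
\]
where $K\ge1$ and $\log K$ is at most a structural multiple of $1+M$. This implies \eqref{main1}.

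Assume finally $\rho\ge\lambda$, so that $u(t)\ge e^{-\rho t}$. For $t\ge t_1:=\log(2K)/(\rho_1-\rho)$ we have $Ke^{-\rho_1t}\le u(t)/2$, whence $u(t)\le2Kc\,z(t)$. For $t\le t_1$:
\[
u(t)\le1\le e^{\rho t_1}u(t_1)\le2Ke^{\rho t_1}c\,z(t).
\]
This proves \eqref{main2}.\qed

\subsection{Proof of Theorem~\ref{th:green}}\label{sec:pgreen}

Let $T_t:=e^{\lambda t}P_t$, so that $\|T_t\|=e^{o(t)}$. Let $R:=\lambda G$. Then
\[
R^n=\int_0^\infty\frac{\lambda^nt^{n-1}}{(n-1)!}\,P_t\,dt,\qquad R^n\one(x)=\frac{\E_x[(\lambda\ext)^n]}{n!}.
\]
The first formula gives $\|R^n\|=O((\lambda/\lambda')^n)$ for every $\lambda'\in(0,\lambda)$. The second gives $\|R^n\|\ge n^nu(n/\lambda)/n!\ge n^ne^{-n}/n!$. So $R$ has spectral radius $1$.

We use two standard facts of spectral theory. The spectral radius of a positive operator belongs to its spectrum. Outside a centred disc whose radius exceeds the essential spectral radius, the spectrum consists of finitely many poles of the resolvent, with projections of finite rank.

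The implication (ii)$\Rightarrow$(i) is trivial.

\paragraph{Step 1: (i) implies (iii).}
We have $R^{n+1}=\lambda\int_0^\infty\frac{\lambda^nt^{n-1}}{(n-1)!}P_tG\,dt$. As $\rho_+>\lambda$, we can choose $n$ with $\lambda a'(\lambda/\rho_+)^n\le1/4$. We then choose $t'$ such that the part $t\ge t'$ of this expression has norm at most $1/4$. Applying \eqref{occ} for $t\le t'$, we find $K$ such that
\[
R^{n+1}(x,A)\le\tfrac12+Km(A)\qquad\text{for all }x\text{ and }A.
\]
The passage from this bound to quasi-compactness is classical \cite{YK,Hen}, and we recall it. Write $R^{n+1}=F+F'$ with $F(x,\cdot):=R^{n+1}(x,\cdot)\wedge Km$. Then $\|F'\|\le1/2$, and $F$ has a bounded, jointly measurable density with respect to $m$.

For any bounded kernel $B$, the kernel $BF$ also has a bounded density, so it is compact on $L^2(m)$. Since $F$ maps $L^2(m)$ continuously into $B(\cX)$, the operator $FBF$ is compact on $B(\cX)$. In the expansion of $(F+F')^j$, all terms with at least two factors $F$ are thus compact. The other terms have total norm at most $2^{-j}(1+2j\|F\|)$. So the essential spectral radius of $R^{n+1}$ is at most $1/2$, and $G$ is quasi-compact.

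\paragraph{Step 2: (iii) implies (ii).}
Choose $\varrho<1$ larger than the essential spectral radius of $R$, such that the circle of radius $\varrho$ avoids the spectrum. Let $\Pi_0$ be the spectral projection for the part of the spectrum outside this circle. It has finite non-zero rank, and $\|R^n(I-\Pi_0)\|\le C\varrho^n$.

Bounded complex kernels form a closed algebra of operators. This algebra contains the resolvent of $R$ on the unbounded component of the resolvent set, so $\Pi_0$ is a kernel. The measures $\delta_x\Pi_0$ span a space with a finite basis $(\mu_i)$, and this space contains the measures $\delta_xR^n\Pi_0$. Let $\zeta$ be the probability measure proportional to $\sum_i|\mu_i|$. For each $n$ there is then $K_n>0$ such that
\[
R^n(x,A)\le K_n\,\zeta(A)+C\varrho^n\qquad\text{for all }x\text{ and }A.
\]
Let $A_x$ be the positive set in a Hahn decomposition of $\delta_xR^n-2K_n\zeta$. Since $K_n\zeta(A_x)\le R^n(x,A_x)/2$, we get $R^n(x,A_x)\le2C\varrho^n$.

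Let $\Gamma$ be an $\mathcal F_0$-measurable Gamma variable with shape $n$ and rate $\lambda$, independent of $X$. Then $R^n=\E[T_\Gamma]$. With $t_F:=2n/\lambda$, Chernoff's bound gives $\PR(\Gamma>t_F)\le(2/e)^n$. Set $U:=\Gamma$ if $\Gamma\le t_F$ and $X_\Gamma\in\cX\setminus A_x$, and $U:=\infty$ otherwise. Then
\[
\PR_x(X_U\in\cdot\,;\,U<\ext)\le R^n(x,\cdot\setminus A_x)\le2K_n\zeta.
\]
By the Markov property at $\Gamma$:
\[
e^{\lambda t_F}\,\PR_x(U=\infty,\ t_F<\ext)\le\big((2/e)^n+2C\varrho^n\big)\sup_{s\le t_F}\|T_s\|.
\]
The supremum is $e^{o(n)}$, so the right-hand side is smaller than $1$ for large $n$. This is (ii).

\paragraph{Step 3: the eigenelements.}
For $\mathrm{Re}\,p>0$ let $\widehat T(p):=\int_0^\infty e^{-pt}T_t\,dt$. Since $\widehat T(\lambda)=G$, the resolvent identity gives
\[
I+(\lambda-p)\widehat T(p)=\big(I-(\lambda-p)G\big)^{-1}.
\]
Under (iii), $1/\lambda$ is a pole of the resolvent of $G$. So $\widehat T$ extends meromorphically near $0$, with a pole of some order $k+1\ge1$ at $0$. The norm limit
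\[
\Pi:=\lim_{p\downarrow0}p^{k+1}\widehat T(p)
\]
is a non-zero positive kernel. From $T_t\widehat T(p)=\widehat T(p)T_t=e^{pt}\big(\widehat T(p)-\int_0^te^{-ps}T_s\,ds\big)$ we deduce $T_t\Pi=\Pi T_t=\Pi$. We set $h:=\Pi\one$, pick $x_0$ with $h(x_0)>0$, and set $\alpha:=\delta_{x_0}\Pi/h(x_0)$. These are the required eigenelements.

\paragraph{Step 4: the order of the survival probability.}
We use the smoothing device of the Wiener--Ikehara theorem (see \cite{Kor}). Let $F_x(t):=e^{\lambda t}w_t(x)$, and note that
\begin{equation}\label{mono}
F_x(t)\le e^{\lambda(t-s)}F_x(s)\qquad\text{for }s\le t.
\end{equation}
The Laurent expansion of $\widehat T$ at $0$ can be written
\begin{equation}\label{laurent}
\widehat T(p)\one(x)=\int_0^\infty e^{-pt}q_x(t)\,dt+H_x(p)\qquad(\mathrm{Re}\,p>0,\ |p|\le2\epsilon),
\end{equation}
for some $\epsilon>0$. Here $H_x(p)$ is bounded uniformly in $x$ and $p$. The polynomial $q_x$ has degree at most $k$, its coefficients are bounded in $x$, and the coefficient of $t^k$ is $h(x)/k!$.

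Choose $\phi(t)=\int\psi(\omega)e^{i\omega t}d\omega$, with $\psi$ smooth and supported in $[-\epsilon,\epsilon]$, such that $\phi\ge0$, $\int\phi=1$ and $\phi>0$ on $[0,1]$. The square of a suitable real Schwartz function with narrow spectrum will do. For $0<p<\epsilon$, Fubini's theorem gives
\[
\int_0^\infty\phi(t-s)e^{-ps}\big(F_x(s)-q_x(s)\big)ds=\int\psi(\omega)e^{i\omega t}H_x(p+i\omega)\,d\omega .
\]
Let $p\downarrow0$, using monotone convergence for $F_x$ and dominated convergence for $q_x$. Uniformly in $x$ and $t$:
\begin{equation}\label{smooth}
\int_0^\infty\phi(t-s)F_x(s)\,ds=\int_0^\infty\phi(t-s)q_x(s)\,ds+O(1).
\end{equation}
Restricting the left-hand side to $s\in[t-1,t]$ and using \eqref{mono}, we obtain $F_x(t)\le C(1+t)^k$.

If $k\ge1$, the right-hand side of \eqref{smooth} at $x_0$ is equivalent to $h(x_0)t^k/k!$. By the upper bound just proved, the range $|t-s|>L$ contributes at most $C(1+t)^k\int_{|v|>L}(1+|v|)^k\phi(v)\,dv$ to the left-hand side. By \eqref{mono}, the range $|t-s|\le L$ contributes at most $e^{2\lambda L}F_{x_0}(t-L)$. Fixing $L$ large, we get $\liminf_tt^{-k}F_{x_0}(t)>0$.

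Bounded times, and the case $k=0$, are covered by \eqref{lam}. Thus $u(t)$ is of order $(1+t)^ke^{-\lambda t}$, and \eqref{order} follows from \eqref{main2}.\qed

\subsection{Proof of Theorem~\ref{th:conv}}

\subsubsection{The conditions are necessary}

For the harvest we argue as in the reciprocal result of \cite{V}. Take $\zeta:=\alpha$, $E:=\cX$ and $\rho:=\lambda$. By Definition~\ref{def}, $T_{t_F}(x,A)\le\|h\|\alpha(A)+Ce^{-\gamma t_F}$. The positive Hahn set $A_x$ of $\delta_xT_{t_F}-2\|h\|\alpha$ therefore satisfies $T_{t_F}(x,A_x)\le2Ce^{-\gamma t_F}$, which is smaller than $1$ for large $t_F$. So $(H)$ holds with $c:=2\|h\|$, $V:=0$, and $U:=t_F$ on $\{X_{t_F}\in\cX\setminus A_x\}$, $U:=\infty$ elsewhere.

If $\limsup_te^{\lambda t}w_t(x)>0$, then $h(x)>0$. Since $T_n(x,A)\to h(x)\alpha(A)$, property $(I)[\alpha]$ holds.

\subsubsection{The conditions are sufficient}

We keep the notations $T_t,\widehat T,k,\Pi,h,\alpha$ of Subsection~\ref{sec:pgreen}, and $m$ of Lemma~\ref{l:harn}. Let $\cH:=\{x\,;\,\limsup_tT_t\one(x)>0\}$.

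We use the following classical result \cite[Chapters 5, 10 and 13]{MT}. Let $Q$ be a $\varphi$-irreducible Markov kernel on a countably generated space, with an invariant probability measure $\beta$. Then $Q$ has a finite period $d$. The invariant probability measures of $Q^d$ form a simplex with $d$ extreme points, which $Q$ permutes cyclically. If $d=1$, then $\|\delta_xQ^n-\beta\|\to0$ for $\beta$-a.e.\ $x$.

\paragraph{Step 1: the pole is simple.}
If $x\notin\cH$, then $p\widehat T(p)\one(x)\to0$ as $p\downarrow0$, so $q_x=0$ in \eqref{laurent}. Thus $\widehat T(p)\one$ is bounded on $\cX\setminus\cH$, uniformly in small $p>0$. Since $\alpha\widehat T(p)\one=1/p$, we must have $\alpha(\cH)>0$.

If $\alpha(A)=0$, then $\alpha P_n(A)=0$ for all $n$. So some $x\in\cH$ has $P_n(x,A)=0$ for all $n$, and $(I)$ gives $\zeta(A)=0$. Therefore $\zeta\ll\alpha$, and $m\ll\alpha G=\alpha/\lambda$.

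Call $g\in B(\cX)$ invariant if $T_tg=g$ for all $t$. In that case $|g|\le\lambda e^{\lambda t}P_tG|g|$. Letting $t\to\infty$ in \eqref{occ}, with $\rho_+>\lambda$, we obtain:
\begin{equation}\label{null}
\text{if $g$ is invariant and $m(|g|)=0$, then $g=0$.}
\end{equation}
In particular $m(h)>0$, whence $\alpha(h)>0$ and $\zeta(h)=\lambda\,\zeta Gh>0$. On the other hand,
\[
\alpha(h)=\lim_{p\downarrow0}p^{k+1}\alpha\widehat T(p)\one=\lim_{p\downarrow0}p^k.
\]
So $k=0$ and $\alpha(h)=1$. By \eqref{order}, $B:=\sup_t\|T_t\|$ is finite. Moreover
\[
\varepsilon_t:=\|t^{-1}\widehat T(1/t)-\Pi\|\longrightarrow0\qquad(t\to\infty).
\]
For $s\le t$ we have $T_t\one\le BT_s\one$. We integrate this against $t^{-1}e^{-s/t}ds$ on $[0,t]$, a measure of mass larger than $1/2$:
\begin{equation}\label{drift}
T_t\one\le2B(h+\varepsilon_t).
\end{equation}
As also $T_t\one\ge h/\|h\|$, we have $\cH=\{h>0\}$.

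\paragraph{Step 2: convergence almost everywhere.}
The kernels $Q_t(x,dy):=T_t(x,dy)h(y)/h(x)$ form a Markov semigroup on $\cH$, with invariant probability measure $\beta:=h\alpha$. By $(I)$, $Q_1$ is irreducible with respect to the non-zero measure $h\zeta$. Let $d$ be its period.

Each $Q_s$ acts affinely on the simplex of $Q_d$-invariant probability measures. The action is bijective, with inverse $Q_{jd-s}$ for $jd\ge s$. So $Q_s$ permutes the $d$ extreme points. Hence $Q_1=(Q_{1/d!})^{d!}$ fixes them, and $d=1$. It follows that $\|\delta_xQ_t-\beta\|\to0$ for $\beta$-a.e.\ $x$, this distance being non-increasing in $t$.

Let $D_t(x):=\|\delta_xT_t-h(x)\alpha\|$, a Borel function bounded by $B':=B+\|h\|$. If $|f|\le1$, then \eqref{drift} allows us to write $T_sf=hf_1+f_2$ with $|f_1|\le2B$ and $|f_2|\le2B\varepsilon_s$. So for $x\in\cH$:
\[
D_{t+s}(x)\le2B\,h(x)\,\|\delta_xQ_t-\beta\|+2BB'\varepsilon_s .
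\]
For $x\notin\cH$ we have $D_t(x)=T_t\one(x)\to0$. Therefore $D_t\to0$ holds $\alpha$-a.e., and $\alpha(D_t)\to0$.

\paragraph{Step 3: uniform convergence.}
For $f\in B(\cX)$, the function $\Pi f-\alpha(f)h$ is invariant. By Step 2 it vanishes $\alpha$-a.e., hence everywhere by \eqref{null}. So $\Pi f=\alpha(f)h$.

For $s\le t$ we have $D_{2t}\le T_sD_{2t-s}\le B\,T_sD_t$. The integration used for \eqref{drift} gives
\[
\|D_{2t}\|\le2B\big(\|h\|\,\alpha(D_t)+B'\varepsilon_t\big)\longrightarrow0 .
\]
Thus $\|T_t-\Pi\|\to0$. This norm is bounded and submultiplicative in $t$, because $(T_t-\Pi)(T_s-\Pi)=T_{t+s}-\Pi$. It therefore decays exponentially.\qed

\section{The case of jumps along the coordinate axes}\label{sec:gibbs}

\subsection{The model and the result}

Let $\xi=(\xi^1,\dots,\xi^d)$ have independent compound Poisson coordinates, started at $0$. The L\'evy measure of $\xi^i$ is $g_i(b)\,db$, with finite mass $q_i$. The process $X$ is $x+\xi$, killed at rate $\rho_e:\bR^d\to[0,\infty)$.

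\begin{theo}\label{th:gibbs}
Assume that there are $r,g_\wedge>0$ such that $g_i\ge g_\wedge$ on $[-r,r]$ for all $i$. Assume that $\log(1+\rho_e)$ is Lipschitz and that $\rho_e(x)\to\infty$ as $\|x\|\to\infty$. Then uniform exponential quasi-stationary convergence holds, with $h>0$ everywhere.
\end{theo}

This covers the process of Subsection~\ref{sec:iapp} for all $d$ and $\sigma$.

\subsection{Proof of Theorem~\ref{th:gibbs}}

We replace $\rho_e$ by $1+\rho_e$. Then $1\le\lambda<\infty$, and there is $K$ such that
\begin{equation}\label{lip}
\rho_e(y+b\,\mathbf e_i)\le(1+Kb)\,\rho_e(y)\qquad\text{for }y\in\bR^d,\ 0\le b\le r,\ i\le d.
\end{equation}
Let $\xi^{(i)}$ be $\xi$ with its $i$-th coordinate set to $0$, and let
\[
u_i(t):=\sup_x\E\exp\Big(-\int_0^t\rho_e(x+\xi_s^{(i)})\,ds\Big).
\]
As in \eqref{lam}, $u_i$ has a decay rate $\lambda_i$, which is finite, and $u_i(t)\ge e^{-\lambda_it}$. The probability of surviving up to $t$ with no jump in direction $i$ is at most $e^{-q_it}u_i(t)$. The next lemma shows that it is negligible.

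\begin{lem}\label{l:gap}
For every $i$, $\lambda<\lambda_i+q_i$.
\end{lem}

The underlying mechanism is the divergence of $\int_0^rdb/b$, as in the criteria of B\"urger \cite{Bu} and Coville \cite{Cov}. We apply it to one coordinate while the others keep moving, by a change of measure of Donsker--Varadhan type \cite{DV}.

\subsubsection{Step 1: Proof of Lemma~\ref{l:gap}}

Fix $t$. Choose $x$ such that, with $k_s:=\rho_e(x+\xi^{(i)}_s)$:
\[
Z:=\E\exp\Big(-\int_0^tk_s\,ds\Big)\ge\tfrac12e^{-\lambda_it}.
\]
Let $\PR'$ be the law of $\xi^{(i)}$ weighted by $Z^{-1}\exp(-\int_0^tk_s\,ds)$. By Jensen's inequality,
\[
\E'\int_0^tk_s\,ds\le-\log Z\le\lambda_it+\log2.
\]

For $\epsilon\in(0,r)$ let $\psi(b):=C_\epsilon/b$ on $[\epsilon,r]$, where $C_\epsilon$ is such that $\int\psi^2=1$. Let $B_s:=B_0+\xi^i_s$, with $B_0$ of density $\psi^2$ and independent of $\xi$. Let $\PR''$ be the law of the jump process on $[\epsilon,r]$ with initial density $\psi^2$ and jump kernel $g_\wedge\psi(b')\psi(b)^{-1}db'$. This process is reversible, hence stationary.

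On $[0,t]$, $\PR''$ has a density $\Lambda$ with respect to the law of $B$. Since $g_i\ge g_\wedge$ on $[-r,r]$, the likelihood ratio formula for jump processes gives, $\PR''$-a.s.:
\[
\Lambda\le\frac{\psi(B_t)}{\psi(B_0)}\exp\Big(q_it-\int_0^t\frac{g_\wedge\int\psi}{\psi(B_s)}\,ds\Big).
\]
By stationarity, $\E''\log\Lambda\le t\big(q_i-g_\wedge(\int\psi)^2\big)$.

We start $X$ from $x+B_0\mathbf e_i$ and use \eqref{lip}:
\[
u(t)\ge Z\cdot(\E'\otimes\E'')\Big[\Lambda^{-1}\exp\Big(-K\int_0^tB_sk_s\,ds\Big)\Big].
\]
By Jensen's inequality and independence:
\[
-\log u(t)\le(\lambda_it+\log2)\Big(1+K\int b\,\psi(b)^2db\Big)+t\Big(q_i-g_\wedge\Big(\int\psi\Big)^2\Big).
\]
We divide by $t$ and let $t\to\infty$. With $\ell:=\log(r/\epsilon)$, this gives
\[
\lambda\le\lambda_i+q_i-C_\epsilon^2\,\ell\,(g_\wedge\ell-K\lambda_i).
\]
The lemma follows by taking $\epsilon$ small.\qed

\subsubsection{Step 2: Verification of $(H)$ and $(I)$}

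Let $\rho:=\lambda$ and let $\zeta$ be the standard normal law on $\bR^d$. Let $E$ be a closed ball outside which $\rho_e\ge\lambda+1$. Then $(A2)$ holds. By Lemma~\ref{l:gap}, we can choose $t_F$ such that
\[
\sum_ie^{-q_it_F}u_i(t_F)\le e^{-\lambda t_F}/(4\eT).
\]
On the event that every coordinate has jumped, $\xi_{t_F}$ has a sub-probability density $\pi$. Choose $K'$ so large that the integral of $\pi$ outside
\[
A:=\{y\,;\ \|y\|\le K',\ \pi(y)\le K'\}
\]
is at most $e^{-\lambda t_F}/(4\eT)$.

For $x\in E$, set $U:=t_F$ if $t_F<\ext$, every coordinate has jumped by time $t_F$, and $X_{t_F}-x\in A$. Set $U:=\infty$ otherwise. Then \eqref{fail} holds with $\theta=1/2$. The law of $X_U$ on $\{U<\ext\}$ has a density bounded by $K'$ and is carried by the bounded set $E+A$. So \eqref{dom} holds with $V=0$.

The convolution power $g_i^{*n}$ is positive on $(-nr,nr)$. Hence the law of $\xi_1$ charges every set of positive Lebesgue measure. So does $\delta_xP_1$ for every $x$, because $\rho_e$ is locally bounded. This gives $(I)[\zeta]$, and Theorem~\ref{th:conv} applies. Finally $\zeta(h)>0$ implies $h=e^\lambda P_1h>0$ everywhere.\qed

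\section{Discussion}\label{sec:disc}

\subsection{Can the threshold be improved?}

Let $\cX=\{1,2\}$. The process jumps from $1$ to $2$ at rate $1$, and from $2$ to $\partial$ at rate $1$. Then $\lambda=1$. Take $E=\cD_\ell=\cX$ and $\zeta=\delta_2$, so that $(A1)$ and $(A2)$ hold. Let $U$ be the hitting time of $2$ if it is smaller than $t_F$, and $U=\infty$ otherwise. Then \eqref{dom} holds with $c=1$ and $V=0$, and the probability of failure is at most $e^{-t_F}$.

So \eqref{fail} holds with $\rho=\lambda$ and $\theta=1$. For $\rho<\lambda$, it holds with $\theta$ as small as we wish. Yet $w_t(1)/w_t(2)=1+t$, and \eqref{comp} fails. Neither $\theta<1$ nor $\rho\ge\lambda$ can therefore be relaxed in \eqref{main2}, and the term $e^{-\rho t}$ cannot be removed from \eqref{main1}.

Every exponent $k$ occurs in \eqref{order}. Take the chain $0\to1\to\dots\to k\to\partial$ with unit rates, $\zeta=\delta_0$, $U=0$, and $V$ the hitting time of $x$.

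\subsection{Can the constant be improved?}\label{sec:loop}

Let $L\ge1$ and $c\ge2$. The space $\cX$ consists of a circle of length $L$, parametrized by $[0,L)$, a segment $[-1,0)$ attached to it at $0$, and an isolated point $*$. At $*$ the process is killed at rate $c$. Elsewhere it moves forward at unit speed, and each time it completes a lap of the circle it survives with probability $e^{-L}$. Thus $\lambda=1$.

Take $\zeta:=c^{-1}\delta_0+(1-c^{-1})\delta_*$. For $x\in[-1,L)$ let $U:=(-x)\vee0$ and $V:=x\vee0$. For $x=*$ let $U=V=0$. Then \eqref{dom} holds with the constant $c$, and there is no failure. So $(H)[1,\cX,\zeta]$ holds with $(t_F,\theta,\eT)=(1,1/2,1)$, whatever $L$ and $c$. Moreover
\[
M=\frac{L}{1-e^{-L}}+\frac{c-1}{c}\le L+2.
\]
At $t=nL+1/2$ we have $w_t(-1)=e^{-(n-1)L}$, while $\PR_\zeta(t<\ext)\sim c^{-1}e^{-nL}$ as $n\to\infty$. The left-hand side of \eqref{comp} is thus at least $c\,e^L\ge c\,e^{M-2}$. Both the factor $c$ and the exponential dependence on $M$ are needed in \eqref{main2}.

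This example also separates our setting from that of \cite{Vil}. For $p\in-1+2\pi i\mathbb Z/L$, the function $x\mapsto e^{px}$, extended by $0$ at $*$, is an eigenfunction of $P_t$. Its eigenvalue has modulus $e^{-t}$, which is the spectral radius of $P_t$. These functions are linearly independent, so no $P_t$ is quasi-compact.

\subsection{What is not obtained}

We do not determine the best value of $\kappa$. Since $(I)$ is qualitative, Theorem~\ref{th:conv} gives no explicit rate of convergence. For explicit rates, and for the uniformity under localization stated in \cite{V}, a quantitative assumption such as $(A1)$ keeps its interest.

\appendix
\section*{Appendix: Elementary facts}

\paragraph{Proof of Fact~\ref{f:AF}.}
We have already seen that $(H)$ holds and that $\rho>\rho_S\ge\lambda$. Let $x$ satisfy $\limsup_te^{\lambda t}w_t(x)>0$. Then $\PR_x(\tau_E<\ext)>0$, since otherwise $(A2)$ would give $w_t(x)\le\eT e^{-\rho t}$.

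By $(A1)$, $\zeta$ is carried by one of the sets $\cD_L$. Choose $\ell$ with $E\subset\cD_\ell$ and $\zeta(\cD_\ell)=1$. As paths are right-continuous and $\cD_\ell\subset\mathrm{int}(\cD_{\ell+1})$, there are intervals $I_0,I_1$ of positive length such that $P_s(x,\cD_{\ell+1})>0$ for $s\in I_0$ and $\zeta P_s(\cD_{\ell+1})>0$ for $s\in I_1$.

Let $t$ be the time given by $(A1)$ for $\cD_{\ell+1}$. By the Markov property, $\delta_xP_s$ dominates a positive multiple of $\zeta$ for every $s\in(I_0+t)+j(I_1+t)$ and every integer $j\ge0$. For large $j$ this interval contains a positive integer, which proves $(I)[\zeta]$.\qed

\paragraph{Proof of Fact~\ref{f:room}.}
We use the argument of Khas'minskii's lemma. Let $\Theta:=\tau_E\wedge\ext$, and let $P_t^E$ be the semigroup of the process killed at $\Theta$. By $(A2)$, the kernel $K:=\int_0^\infty e^{\rho t}P^E_t\,dt$ has norm at most $\eT/\rho$. Its powers are $K^{n+1}=\int_0^\infty\frac{t^n}{n!}e^{\rho t}P_t^E\,dt$. With $\eta:=\rho/(2\eT)$:
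\[
\int_0^\infty e^{(\rho+\eta)t}\,\PR_x(t<\Theta)\,dt=\sum_{n\ge0}\eta^nK^{n+1}\one(x)\le2\eT/\rho .
\]
Thus $\E_x[e^{(\rho+\eta)\Theta}]\le2+2\eT$. By the Markov property at $t_F$:
\[
\E_x\big[e^{(\rho+\eta)(\tau^1_E\wedge\ext)}\big]\le e_+:=(2+2\eT)\,e^{(\rho+\eta)t_F}.
\]
Choose $\nu\in(0,1)$ so small that $\theta_+:=\theta^{1-\nu}e_+^{\nu}<1$, and set $\rho_+:=\rho+\nu\eta$. H\"older's inequality gives \eqref{fail} with $(\rho_+,\theta_+)$.\qed

\end{document}
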